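# A short proof of the Hamel–Horowitz–Shelah theorem on Turing invariant sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Horowitz and Shelah proved that if all Turing invariant sets of reals have the perfect set property, then all sets of reals do. Yu extended this to all countable analytic equivalence relations. We deduce both results in a few lines from two textbook facts, with no forcing and no degree theory. We also prove the Turing case from first principles, using only the Baire category theorem and one Cantor scheme. All arguments are in ZF.

## 1. Introduction

Reals are elements of $2^\omega$. A *perfect* set of reals is a nonempty closed set with no isolated points, or equivalently a homeomorphic copy of $2^\omega$. A set has the *perfect set property* (PSP) if it is countable or contains a perfect set. A set is *analytic* if it is a continuous image of a closed subset of $\omega^\omega$. This includes all arithmetical sets and, under DC, all Borel sets.

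For an equivalence relation $E$, let $[A]$ be the union of the classes that meet $A$. A set $A$ is *invariant* if $A=[A]$, and *independent* if its points are pairwise inequivalent.

**Theorem (ZF).** *Let $E$ be Turing equivalence or, more generally, any analytic equivalence relation on $2^\omega$ with countable classes. If every $E$-invariant set has the PSP, then every set of reals has the PSP.*

This contains Theorems 2.1 and 3.1 of [HHS]. They are stated there in ZF+DC. The removal of choice is discussed in a remark of [HHS] and in [Y], and we do not claim it as new.

### Previous proofs

The proofs known to me are the three in [HHS]. They share a plan: move the given set $A$ into a perfect independent set $P$, take a perfect $Q\subseteq[A]$, and pull $Q$ back to $P$. Each makes the last step work by choosing a special $P$.

1. Hamel, Horowitz and Shelah take a perfect set of mutually Cohen generic reals over a countable elementary submodel. A series of five claims then splits $[P]$ into disjoint closed pieces and describes $[A]$ in terms of them.
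2. Yu's proof for Turing equivalence is the shortest of the three. It quotes the existence of a perfect independent set of *hyperimmune-free* reals, and the theorem that Turing reductions to such reals can be replaced by truth-table reductions. This makes $P\cap[Q]$ a countable union of closed sets.
3. Yu's proof for analytic $E$ is given in outline. It uses the effective perfect set theorem, a perfect set of *$\Delta^1_1$-dominated* reals of distinct hyperdegrees, and a lemma on transfinite Turing jumps.

### What is new

We keep the plan and Yu's set $P\cap[Q]$, and observe that **every perfect independent set $P$ works**. There is no need to split $P\cap[Q]$ into closed sets, because it is always analytic. This removes the generic reals, hyperimmune-free degrees, truth-table reductions and hyperarithmetic theory, and one argument covers all $E$. The same argument settles the PSP case of Question 6 of [HHS].

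Finding a perfect set inside an uncountable analytic subset is a standard device. It is used, for example, in the arguments on Turing determinacy in [PWY], which build on work of Sami.

Section 2 is the whole proof. Sections 3 and 4 show that nothing is hidden in the facts it quotes. Section 3 is a self-contained proof of the Turing case, and Section 4 proves the quoted facts in ZF.

## 2. The proof

We use two classical facts.

**(S)** *Every uncountable analytic set of reals contains a perfect set.*

**(M)** *Let $E$ be an analytic equivalence relation on $2^\omega$. Every perfect set that meets each class in a countable set has a perfect independent subset.*

Fact (S) is Suslin's theorem [K, 29.1]. Fact (M) is a case of Mycielski's theorem ([M], [K, 19.1]), since an analytic relation with countable sections is meager [K, 21.6 and 8.41].

**Proof of the Theorem.** By (M), fix a perfect independent set $P$. Since $P$ is homeomorphic to $2^\omega$, it suffices to show that every uncountable $A\subseteq P$ contains a perfect set.

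The invariant set $[A]$ is uncountable, so it contains a perfect set $Q$. By (M), we may take $Q$ independent. The set
$$B=P\cap[Q]$$
is analytic, and $B\subseteq P\cap[A]=A$ because $P$ is independent. Sending each point of $Q$ to the unique equivalent point of $P$ injects $Q$ into $B$. So $B$ is uncountable, and by (S) it contains a perfect set. ∎

To see explicitly that $B$ is analytic, write $E=\{(f(z),g(z)):z\in F\}$ with $F\subseteq\omega^\omega$ closed and $f,g$ continuous on $F$. Then $B$ is the image under $f$ of the closed set $f^{-1}[P]\cap g^{-1}[Q]$.

The second use of (M) serves only to avoid choice. Under DC, $B$ is uncountable simply because $Q\subseteq[B]$. The proof also applies unchanged to relations on any uncountable Polish space, reading "perfect set" as "copy of $2^\omega$".

Question 6 of [HHS] asks for which Borel equivalence relations a regularity property passes from invariant sets to all sets. For the PSP, the proof above gives the answer.

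**Corollary (ZF).** *Let $E$ be any analytic equivalence relation on $2^\omega$, and let $C$ be the union of its countable classes.*

*(a) If $C$ is uncountable, the PSP for invariant sets is equivalent to the PSP for all sets of reals.*

*(b) If $C$ is countable, all invariant sets have the PSP outright.*

**Proof.** (a) If invariant sets have the PSP, then $C$ contains a perfect set. Run the proof above with $P\subseteq C$. Then $Q\subseteq[A]\subseteq C$, so (M) applies both times. The converse is trivial.

(b) An uncountable invariant set is not contained in $C$, so it contains an uncountable class. That class is analytic, and (S) applies. ∎

## 3. The Turing case from first principles

Let $Z$ be a closed subset of $\omega^\omega$, for instance a perfect set of reals. A *cell* of $Z$ is a nonempty set of the form $\{z\in Z:t\subset z\}$, where $t\in\omega^{<\omega}$. Cells form a countable clopen base of $Z$. Whenever we pick a cell, we take the first suitable one in a fixed enumeration, so no choice is used.

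In particular, the Baire category theorem holds in ZF in the following form: a perfect set of reals is not the union of a sequence of relatively nowhere dense sets. Indeed, take nested cells, the $n$th missing the $n$th set, and intersect them.

**Lemma 1 (Mycielski).** *Let $Z\subseteq\omega^\omega$ be nonempty and closed, with no isolated points. Let $R_0,R_1,\dots$ be nowhere dense in $Z\times Z$. Then $Z$ contains a copy $K$ of $2^\omega$ such that $(x,y)\notin\bigcup_nR_n$ for all distinct $x,y\in K$.*

**Proof.** We define cells $U_s$ for $s\in2^{<\omega}$, starting with $U_\emptyset=Z$. Inside each $U_s$ with $|s|=n$, pick disjoint cells $U_{s0},U_{s1}$ of diameter at most $2^{-n}$. Then go through the finitely many ordered pairs $(u,v)$ of distinct strings of length $n+1$, shrinking $U_u$ and $U_v$ so that $U_u\times U_v$ misses the nowhere dense set $R_0\cup\dots\cup R_n$.

For $b\in2^\omega$, let $z_b$ be the unique point of $\bigcap_nU_{b\restriction n}$. The map $b\mapsto z_b$ is a continuous injection, and its range is as required. ∎

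**Proof of the Theorem for Turing equivalence.** Let $\Phi_e$ be the partial map from $2^\omega$ to $2^\omega$ computed by the $e$th oracle machine. It is continuous on its domain, so its graph is nowhere dense. (If a product of cells $U\times V$ contains $(x,\Phi_e(x))$, shrink $U$ around $x$ until $\Phi_e[U]$ misses one half of $V$.) Lemma 1, applied to these graphs, gives a perfect independent set $P$.

As before, it suffices to treat an uncountable $A\subseteq P$. Take a perfect $Q\subseteq[A]$. It is covered by the sets
$$D_{e,i}=\{y\in Q:\ \Phi_e(y)\in P\ \text{ and }\ \Phi_i(\Phi_e(y))=y\},$$
and $\Phi_e$ maps $D_{e,i}$ continuously and injectively into $P\cap[A]=A$. So it suffices to find a perfect subset of some $D_{e,i}$.

By Baire category, some $D_{e,i}$ is dense in a cell $Z$ of $Q$. Let $G_n$ be the set of $y\in Q$ from which machine $e$ computes a string of length at least $n$ that extends to a member of $P$ and from which machine $i$ computes $y\restriction n$. Each $G_n$ is open in $Q$, and $D_{e,i}=\bigcap_nG_n$ because $P$ is closed. Hence the sets $(Z\setminus G_n)\times Z$ are nowhere dense in $Z\times Z$. Lemma 1, applied to them, gives a perfect $K\subseteq\bigcap_nG_n=D_{e,i}$. ∎

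## 4. Appendix: the two classical facts in ZF

The textbook proofs of (S) and (M) work in ZF+DC, so a reader content with the hypotheses of [HHS] can skip this section. Here we arrange the classical arguments so that they use no choice. We need Lemma 1 and the usual Cantor–Bendixson pruning.

**Lemma 2.** *Let $F\subseteq\omega^\omega$ be closed, let $h$ be a function on $F$, and let $\mathcal I$ be a family of sets with $\emptyset\in\mathcal I$. Then either $h[F]$ is the union of a sequence of members of $\mathcal I$, or there is a nonempty closed $Z\subseteq F$ such that $h[U]\notin\mathcal I$ for every cell $U$ of $Z$.*

**Proof.** Starting from $F$, repeatedly delete all cells $U$ of the current closed set with $h[U]\in\mathcal I$, taking intersections at limit stages. The process stabilizes at a closed set $Z$. If $Z\neq\emptyset$, the second alternative holds.

Otherwise $F$ is the union of the deleted cells. Each $t\in\omega^{<\omega}$ defines a deleted cell at no more than one stage, since afterwards no point extending $t$ remains. So the deleted cells are indexed by a subset of $\omega^{<\omega}$, and the first alternative holds. ∎

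**Proof of (S).** Let $h[F]$ be uncountable, with $F$ closed and $h$ continuous. Apply Lemma 2 to the family of sets with at most one point. We get a nonempty closed $Z\subseteq F$ such that $h$ is not constant on any cell of $Z$. Then $Z$ has no isolated points, and the closed set $\{(z,z')\in Z\times Z:h(z)=h(z')\}$ is nowhere dense. By Lemma 1, $h$ is injective on a copy $K\subseteq Z$ of $2^\omega$, and $h[K]$ is perfect. ∎

**Proof of (M).** Restrict $E$ to the given perfect set and identify that set with $2^\omega$. Now all classes are countable. Write $E=h[F]$, with $F$ closed and $h=(f,g)$ continuous. If $E$ is the union of a sequence of nowhere dense sets, Lemma 1 finishes the proof. Otherwise Lemma 2 gives a nonempty closed $Z\subseteq F$ such that $h[U]$ is somewhere dense for every cell $U$ of $Z$. We show that this yields an uncountable class.

Say that a cell $U$ of $Z$ *lies over* a cell $V$ of $2^\omega$ if $V\times W\subseteq\overline{h[U]}$ for some cell $W$ of $2^\omega$. Every cell of $Z$ lies over some $V$, and then over every subcell of $V$.

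Given such $U,V,W$, split $W$ into disjoint cells $W_0,W_1$. By continuity, there is an arbitrarily small cell $U_0\subseteq U$ with $h[U_0]\subseteq V\times W_0$. It lies over some $V'\subseteq V$. Likewise there is an arbitrarily small cell $U_1\subseteq U$ with $h[U_1]\subseteq V'\times W_1$, and it lies over some $V''\subseteq V'$. Thus $U_0$ and $U_1$ both lie over $V''$, and their images under $g$ are disjoint.

Start with $U_\emptyset=Z$ and a cell $V$ over which it lies. Taking the strings $s\in2^{<\omega}$ one at a time in order of length, use this step to find cells $U_{s0},U_{s1}\subseteq U_s$ of diameter at most $2^{-|s|}$, and replace $V$ by $V''$. At each stage, all the cells built so far lie over the current $V$. By compactness, the successive cells $V$ have a common point $x$, and $x\in\overline{f[U_s]}$ for every $s$.

For $b\in2^\omega$, let $z_b$ be the unique point of $\bigcap_nU_{b\restriction n}$. By continuity, $f(z_b)=x$. The points $g(z_b)$ are pairwise distinct and all equivalent to $x$. So the class of $x$ is uncountable, a contradiction. ∎
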